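\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oV}{\overline{V}}
\newcommand{\oN}{\overline{N}}
\newcommand{\uN}{\underline{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Dynamic screening: how many stages does one stage beat?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract}:
\begin{quote}
Lagziel and Lehrer showed that, at a small capacity $p$, a single noisy screening stage stochastically dominates two. We determine how far this phenomenon extends. For every impact variable in their model we find, up to a factor $1+o(1)$, the number of fixed-threshold stages at which dominance ends. If the densities of the values and of the noise equal $c$ and $b$ at their upper endpoints, this number is $\sqrt{2c/(bp)}$. For arbitrary thresholds we obtain the sharp trade-off between the number of stages and the slack they induce. We also characterize the bounded noises for which the phenomenon holds and, in a scale-uniform sense, the unbounded ones. Finally, the ranking of one and two stages can reverse any number of times as the capacity grows.
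\end{quote}

\noindent\emph{Journal of Economic Literature} classification numbers: C70, D49, D81.

\section{Introduction}

Suppose a foundation can fund a very small share of the proposals it receives. It can send each proposal to one referee and fund those with the highest scores. It can also send each proposal through a sequence of equally able referees, each holding a veto, with the bar adjusted so that the same share is funded. \cite{LL} proved that one referee selects better proposals than two, in the sense of first-order stochastic dominance, provided that the share is small enough. They also proved that, for a fixed share, the outcome approaches the first best as the number of referees tends to infinity. How many referees must the foundation hire before it stops doing unambiguously worse than with one?

We show that the answer is typically of order $p^{-1/2}$, where $p$ is the funded share, and we identify the constant. Let $q$ be the probability that the best possible proposal passes the one-stage screening. If the values have a continuous positive density at the top, then, up to factors $1+o(1)$ as $p\to0$:
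\begin{itemize}
\item one stage stochastically dominates $k$ stages exactly when $k\le 2/q$;
\item one stage yields a higher expected value than $k$ stages exactly when $k\le 3/q$.
\end{itemize}
Our main result, Theorem \ref{T1}, gives the dominance boundary with no continuity assumption on the density of the values. Theorem 1 of \cite{LL} is its case $k=2$.

We then relax the two remaining restrictions of that theorem. Theorem \ref{T2} allows arbitrary thresholds and again gives a sharp boundary. Theorem \ref{T3} allows general noises, whose characterization \cite{LL} left open in their Remark 1. They also asked whether the ranking of one and two stages changes at a single capacity. Proposition \ref{P3} shows that it need not.

\subsection{The length of the hidden cost: an example}\label{S:ex}

Following the example in \cite{LL}, let the values be $V\sim U[0,1]$, and let the noise in every stage be distributed as $N\sim U[-1/4,1/4]$. For $p<1/4$ we have $q=2\sqrt p$.

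Consider the common threshold at which the best element survives $k$ stages with the same probability $q$. A direct integration shows that this threshold accepts a mass of $q^{1+1/k}/(2k+2)$. If this is at least $p=q^2/4$, the actual threshold is weakly higher, and the best element is weakly worse off under $k$ stages. By Proposition \ref{P1} below, this single comparison decides the matter. Thus one stage dominates $k$ stages if and only if
\[
(k+1)\,q^{1-1/k}\le 2 .
\]
At a capacity of $1\%$ this holds for $k\le 6$. At a capacity of $0.01\%$ it holds for $k\le 94$.

The order of magnitude has a simple explanation. A single strict test is passed only by elements whose value and noise are both nearly maximal, so all accepted values lie within $\sqrt p$ of the top. With many stages, each test must be lenient, and it lowers the survival probability of an element at distance $x$ from the top by a factor of only about $e^{-2x}$, relative to the best element. Hence $k$ stages separate values at a resolution of order $1/k$, and they catch up only when $k$ is of order $p^{-1/2}$.

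\subsection{Relation to relevant literature}

The closest work is \cite{LL}. The model, the idea of self-induced slack and the use of single crossing in this comparison are theirs. Their dominance results concern two stages, and their convergence results keep the capacity fixed. Here the number of stages and the thresholds may vary freely with the capacity.

A second line of work compares noises. \cite{Lehmann} ranked location experiments by the spacing of their quantiles, and \cite{LLdom} developed a comparison of this kind for screening. \cite{LS} show that scaling down a noise improves a one-stage selection in the sense of stochastic dominance. A fixed-threshold process with $k$ stages is a one-stage process whose noise is the minimum of $k$ draws, and the accuracy of such order statistics is studied by \cite{DOS21,DOS26}. In particular, the minimum becomes more accurate as $k$ grows if and only if $-\log\Pr(N\ge t)$ is log-concave, as it is for normal noise. These authors also use extreme value theory to study large samples.

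The quantile gap in our Lemma \ref{L2} and Theorem \ref{T3} is the quantity that underlies those comparisons, and the sufficiency part of Theorem \ref{T3} is a localized form of Lehmann's argument. Our main results lie outside the scope of such global orders. For the noises in Theorems \ref{T1} and \ref{T2} the ranking depends on the capacity, and the problem is to locate the point where it changes.

\subsection{Structure of the paper}

Section \ref{S:pre} sets up the model. Section \ref{S:main} states the results, treating in turn the number of stages, arbitrary thresholds and general noises. Section \ref{S:end} concludes, and the Appendix contains the proofs.

\section{Preliminaries}\label{S:pre}

The values of the elements are distributed as an \emph{impact variable} $V$, which has a strictly positive density on a bounded interval $[\underline V,\oV]$. The stage noises $N_1,N_2,\dots$ are independent copies of a \emph{noise variable} $N$, symmetric about zero and independent of $V$. A $k$-stage \emph{strategy} $(t_1,\dots,t_k)$ accepts an element if $V+N_i\ge t_i$ for every $i$. Its \emph{capacity} is the probability of acceptance. For every $k$ and $p\in(0,1)$ there is a unique \emph{fixed-threshold strategy} $(t,\dots,t)$ of capacity $p$.

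\begin{definition}
One strategy \emph{dominates} another of the same capacity if the distribution of $V$ given acceptance under the former first-order stochastically dominates the corresponding distribution under the latter.
\end{definition}

A noise is \emph{standard} if it is supported on a bounded interval $[\uN,\oN]$ and its density is continuous and strictly positive on that closed interval. These are the noises covered by the proof of Theorem 1 in \cite{LL}, which uses the continuity of the density. We write $b=f_N(\oN)=f_N(\uN)$. An impact variable is \emph{regular} if $f_V(v)$ tends to a limit $c\in(0,\infty)$ as $v\uparrow\oV$.

Let $t$ be the one-stage threshold at capacity $p$, and let
\[
q=q(p)=\Pr(\oV+N\ge t).
\]
Then $q>p$, and $q\to0$ as $p\to0$. For a standard noise, define the \emph{critical number of stages} $K(p)$ as the unique solution $K>0$ of
\begin{equation}\label{E:K}
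\E\left[e^{-Kb(\oV-V)}\right]=\frac pq .
\end{equation}

\section{Main results}\label{S:main}

\subsection{A comparison of one-stage and $k$-stage screening}

\begin{theorem}\label{T1}
Fix an impact variable $V$, a standard noise $N$ and $\eta\in(0,1)$. There exists $p_0>0$ such that for every $p<p_0$ and every $k\ge2$:
\begin{enumerate}
\item[(i)] if $k\le(1-\eta)K(p)$, one-stage screening dominates the $k$-stage fixed-threshold strategy;
\item[(ii)] if $k\ge(1+\eta)K(p)$, it does not.
\end{enumerate}
Moreover, $K(p)\ge(1-o(1))/q\to\infty$ as $p\to0$. If $V$ is regular, then
\[
K(p)\sim\frac2q\sim\sqrt{\frac{2c}{b\,p}} .
\]
\end{theorem}

The capacity $p_0$ does not depend on $k$. To interpret \eqref{E:K}, note that under many lenient stages the acceptance probability of a value $v$ is roughly proportional to $e^{-kb(\oV-v)}$. So $K(p)$ is roughly the number of stages at which the best element recovers its one-stage acceptance probability $q$.

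For a smooth noise this criterion is exact, and dominance is lost at a single integer.

\begin{proposition}\label{P1}
Let $N$ be a standard noise whose density is continuously differentiable on $[\uN,\oN]$.
\begin{enumerate}
\item[(i)] There exists $q_0\in(0,1]$, depending only on $N$, with the following property. Take any $V$ and $p$ with $q<q_0$, and any strategy of capacity $p$ with $k\ge2$ thresholds, all at least $\oV+\uN$. One-stage screening dominates this strategy if and only if the strategy accepts the value $\oV$ with probability at most $q$. For uniform noise one can take $q_0=1$.
\item[(ii)] For every $V$ and every sufficiently small $p$ there is an integer $K^*(p)$ such that one-stage screening dominates the $k$-stage fixed-threshold strategy if and only if $k\le K^*(p)$. Moreover, $K^*(p)\sim K(p)$.
\end{enumerate}
\end{proposition}

The end of dominance does not yet make the longer process worthwhile. A decision maker who maximizes the expected value needs half as many stages again.

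\begin{proposition}\label{P2}
Fix a regular $V$, a standard $N$ and $\eta\in(0,1)$. For every sufficiently small $p$, the $k$-stage fixed-threshold strategy yields a strictly lower expected value than one-stage screening if $2\le k\le(3-\eta)/q$, and a strictly higher one if $k\ge(3+\eta)/q$. It does not dominate one-stage screening for any $k\ge2$.
\end{proposition}

\subsection{Arbitrary thresholds}

A general strategy can imitate one-stage screening by making all stages but one nearly redundant. The following quantity measures how far it is from doing so.

\begin{definition}
The \emph{slack} of a strategy $(t_1,\dots,t_k)$ of capacity $p$ is
\[
\eps=1-\frac{p}{\Pr(V+N\ge\max_i t_i)} .
\]
\end{definition}

Thus, among the elements that would pass the strictest stage, a share $\eps$ fails some other stage. The function
\[
\varphi(z)=2\int_0^1(1-s)e^{-zs}\,ds=\frac{2(z-1+e^{-z})}{z^2}
\]
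decreases from $1$ to $0$ on $[0,\infty)$. Define
\[
\kappa(\eps)=z\varphi(z),\qquad\text{where $z$ solves }\ \varphi(z)=\sqrt{1-\eps}.
\]
Since $z\varphi(z)=2-2(1-e^{-z})/z$, the function $\kappa$ increases continuously from $\kappa(0)=0$ to $\kappa(1):=2$. Since $\varphi(z)=1-z/3+O(z^2)$, we have $\kappa(\eps)\sim3\eps/2$ as $\eps\to0$.

\begin{theorem}\label{T2}
Fix a regular $V$, a standard $N$ and $\eta\in(0,1)$. There exists $p_0>0$ such that for every $p<p_0$ and every $k\ge2$:
\begin{enumerate}
\item[(i)] one-stage screening dominates every $k$-stage strategy of capacity $p$ whose slack $\eps$ satisfies $(k-1)q\le(1-\eta)\kappa(\eps)$;
\item[(ii)] if $0<\eps\le1-\eta$ and $(k-1)q\ge(1+\eta)\kappa(\eps)$, there is a $k$-stage strategy of capacity $p$ and slack $\eps$ that one-stage screening does not dominate.
\end{enumerate}
\end{theorem}

The capacity $p_0$ depends on neither $k$ nor $\eps$. At any fixed positive slack, no choice of thresholds avoids domination with $o(p^{-1/2})$ stages. As $\eps\to1$, the bound becomes the $2/q$ of Theorem \ref{T1}. For two stages, Proposition 1 of \cite{LL} requires a slack bounded away from zero.\footnote{They assume that each stage rejects a fixed share of the elements that reach it, and their proof places the stricter stage first. In that order, the share rejected in the second stage is our slack. The order matters, because a lenient first stage can reject a fixed share of the population while creating almost no slack.} Theorem \ref{T2} shows that the critical slack is $(\frac23+o(1))q$, which is of order $\sqrt p$.

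\subsection{General noises and intermediate capacities}

Now let $N$ be a \emph{general noise}: its density is positive on an open interval, bounded or not, and vanishes outside it. Let $G(t)=\Pr(N\ge t)$, and for $u\in(0,1)$ let $Q(u)$ solve $G(Q(u))=u$. Define the \emph{quantile gap}
\[
\Gamma_k(u)=Q(u)-Q(u^{1/k}).
\]
This is how much the bar must drop so that an element that passes one stage with probability $u$ passes $k$ stages with the same probability.

\begin{theorem}\label{T3}
Fix a general noise $N$ and $k\ge2$, and consider the following statements.
\begin{enumerate}
\item[(a)] $\Gamma_k$ is non-decreasing on some interval $(0,u_0]$.
\item[(b)] For every impact variable $V$ there exists $p_0>0$ such that one-stage screening dominates the $k$-stage fixed-threshold strategy at every capacity $p<p_0$.
\item[(c)] Statement (b) holds, and for each $V$ the same $p_0$ serves all rescalings $\alpha V$ with $\alpha\in(0,1]$.
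\end{enumerate}
Then (a) and (c) are equivalent. If $N$ is bounded, or if $\Gamma_k$ is monotone near $0$, all three are equivalent. If $N$ is unbounded, (b) implies that $G(t)\le\exp(-e^{\gamma t})$ for some $\gamma>0$ and all large $t$.
\end{theorem}

For example, (a) holds if $G(t)$ is proportional to a positive power of $\oN-t$ near $\oN$, or if $G(t)=\exp(-e^{t^2})$ for large $t$. An unbounded noise must have a doubly exponential tail, which excludes the normal, logistic and Laplace distributions.

\begin{remark}
Remark 1 of \cite{LL} suggests that an eventually decreasing density suffices for (b). This is not so, even for bounded noise. Let $u_n=2^{-4^n}$ for $n\ge0$, and define a noise by $Q(1-u)=-Q(u)$ and $Q'=-u_n^{-2/3}$ on $(u_{n+1},u_n)$. It is bounded because $\sum_n u_n^{1/3}<\infty$, and its density is non-increasing on the positive half-line. Yet for $u\in(u_{n+1}/4,u_{n+1})$,
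\[
\Gamma_2'(u)=-u_n^{-8/3}+\frac{u_n^{-2/3}}{2\sqrt u}<0 .
\]
So (a), and hence (b), fails for $k=2$.
\end{remark}

For standard noises, \cite{LL} show that one stage dominates two at low capacities and that two dominate one at high capacities. In between, the ranking can alternate any number of times.

\begin{proposition}\label{P3}
For every $n$ there are a standard noise, a uniform impact variable and capacities $p_1<\dots<p_n$ such that, at capacity $p_j$, one-stage screening strictly dominates the two-stage fixed-threshold strategy if $j$ is odd, and is strictly dominated by it if $j$ is even.
\end{proposition}

\section{Concluding remarks}\label{S:end}

Although dynamic screening converges to the first best, in elite screening it takes a long time to recover the quality of a single test. For regular values and standard noise, a fixed-threshold process is stochastically inferior up to about $2/q$ stages, and inferior in expectation up to about $3/q$ stages. Both numbers are of order $p^{-1/2}$, and neither accounts for the direct cost of testing.

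Three questions remain open here. We prove that dominance ends at a single integer only for continuously differentiable noise densities. Theorem \ref{T2}, unlike Theorem \ref{T1}, is limited to regular impact variables. Finally, for unbounded noises with a doubly exponential tail and an oscillating quantile gap, Theorem \ref{T3} characterizes statement (c) but not the weaker statement (b).

\begin{thebibliography}{9}

\bibitem[Di Tillio et~al.(2021)]{DOS21}
Di Tillio, A., M. Ottaviani, and P.~N. S{\o}rensen (2021): ``Strategic Sample Selection,'' \emph{Econometrica}, 89, 911--953.

\bibitem[Di Tillio et~al.(2026)]{DOS26}
Di Tillio, A., M. Ottaviani, and P.~N. S{\o}rensen (2026): ``Information Comparison of Order Statistics, with Applications to Auctions and Voting,'' arXiv:2607.10435.

\bibitem[Lagziel and Lehrer(2022a)]{LL}
Lagziel, D. and E. Lehrer (2022a): ``Dynamic Screening,'' arXiv:2204.13392.

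\bibitem[Lagziel and Lehrer(2022b)]{LLdom}
Lagziel, D. and E. Lehrer (2022b): ``Screening Dominance: A Comparison of Noisy Signals,'' \emph{American Economic Journal: Microeconomics}, 14(4), 1--24.

\bibitem[Lehmann(1988)]{Lehmann}
Lehmann, E.~L. (1988): ``Comparing Location Experiments,'' \emph{Annals of Statistics}, 16, 521--533.

\bibitem[Lu and Smits(2026)]{LS}
Lu, Y. and J. Smits (2026): ``Decision Noise in Threshold Selection,'' arXiv:2610.11089.

\end{thebibliography}

\appendix

\section{Appendices}

\subsection{Notation and two lemmas}

Let $X=\oV-V$ be the distance from the top, with support $[0,D]$. A strategy is described by its \emph{acceptance function} $a(x)$, the probability of acceptance given $X=x$. We write $a_1$ and $a_k$ for the acceptance functions of one-stage screening and of the $k$-stage fixed-threshold strategy, so that $a_1(0)=q$.

For any bounded $a\ge0$ with positive \emph{mass} $\E[a(X)]$, let $X_a$ have density proportional to $af_X$. Write $a\succeq\tilde a$ if $\Pr(X_a\le x)\ge\Pr(X_{\tilde a}\le x)$ for all $x$. This relation is transitive and unaffected by positive constant factors. For strategies, it is dominance. The first lemma collects standard facts.

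\begin{lemma}\label{L1}
\begin{enumerate}
\item[(i)] If $a$ and $\tilde a$ have equal mass, and for some $x^*$ we have $a\ge\tilde a$ on $[0,x^*)$ and $a\le\tilde a$ on $(x^*,D]$, then $a\succeq\tilde a$.
\item[(ii)] If $a=g\tilde a$ with $g$ non-increasing, then $a\succeq\tilde a$.
\item[(iii)] If $a$ and $\tilde a$ are continuous, have equal mass, and $a\succeq\tilde a$, then $a(0)\ge\tilde a(0)$ and $a(D)\le\tilde a(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With equal masses, $I(x)=\E[(a-\tilde a)(X);X\le x]$ vanishes at $0$ and $D$, and $a\succeq\tilde a$ means $I\ge0$. In (i), $I$ first rises and then falls. Part (ii) reduces to (i) after equalizing the masses. If either inequality in (iii) failed, $I$ would be negative near the corresponding endpoint.
\end{proof}

\begin{lemma}\label{L2}
Let $N$ be a general noise. Write $a_1(x)=G(s+x)$ and $a_k(x)=G(s-d+x)^k$.
\begin{enumerate}
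\item[(i)] For arbitrary $s$ and $d$, if $u\in(0,1)$ equals $a_1(x)$ or $a_k(x)$, then $a_k(x)-a_1(x)$ has the sign of $d-\Gamma_k(u)$.
\item[(ii)] Suppose that the masses are equal, that $\Gamma_k$ is non-decreasing on $(0,u_0]$ with $u_0<1$, and that $\min\{a_1(0),a_k(0)\}\le u_0$. Then $a_1\succeq a_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u=a_1(x)$, then $s+x=Q(u)$, and $a_k(x)-u$ has the sign of $Q(u^{1/k})-(s-d+x)=d-\Gamma_k(u)$. If $u=a_k(x)$, then $s-d+x=Q(u^{1/k})$, and $u-a_1(x)$ has the sign of $s+x-Q(u)=d-\Gamma_k(u)$.

(ii) By Lemma \ref{L1}(i), it suffices to exclude points $x<x'$ with $a_k(x)>a_1(x)$ and $a_k(x')<a_1(x')$. Given such points, we may assume $a_k(x')>0$, since otherwise we can move $x'$ to just before the first zero of $a_k$. Put $u=a_1(x)$ and $u'=a_k(x')$. The function $\min\{a_1,a_k\}$ is non-increasing, so $0<u'\le u\le u_0$. But (i) gives $\Gamma_k(u)<d<\Gamma_k(u')$, a contradiction.
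\end{proof}

In the proofs of Theorems \ref{T1} and \ref{T2} and of Propositions \ref{P1} and \ref{P2}, the noise is standard. We rescale $V$ and $N$ by a common factor so that $b=1$. This changes none of $q$, $K(p)$ and $c/b$.

Let $F$ and $f$ be the CDF and the density of $\oN-N$, whose support is $[0,L]$. Then $f(0)=f(L)=1$, and $0<m\le f\le M$ on $[0,L]$ for some constants $m,M$. Put $h=f/F$ on $(0,L]$ and $h=0$ on $(L,\infty)$, so that $h=(\log F)'$ except at $L$. We have
\begin{equation}\label{E:h}
\lim_{s\downarrow0}sh(s)=1,\qquad \lim_{s\uparrow L}h(s)=1,\qquad m\le h(s)\le\frac{M}{ms}\quad\text{on }(0,L].
\end{equation}

We encode a threshold $t$ by its \emph{level} $y=\oV+\oN-t$. A strategy with levels $y_1,\dots,y_k$ has the acceptance function $\prod_iF(y_i-x)$. Let $\pi(y)=\E[F(y-X)]$, and let $\delta$ be the one-stage level. Thus $\pi(\delta)=p$ and $a_1(x)=F(\delta-x)$, and $q=F(\delta)\sim\delta\to0$ as $p\to0$. Every level of a strategy of capacity $p$ is at least $\delta$. If $V$ is regular, then
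\begin{equation}\label{E:pi}
\pi'(s)=\int_0^sf_X(x)f(s-x)\,dx\sim cs\quad\text{as }s\to0,\qquad\text{and so}\qquad p\sim\frac{c\delta^2}{2}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
Write $K=K(p)$ and $\Phi(\theta)=\E[e^{-\theta X}]$, so that $\Phi(K)=p/q$.

\emph{Step 1: the size of $K$.} By \eqref{E:h}, $\omega:=\sup_{0<s\le\delta}|sh(s)-1|\to0$. Since $h(\delta-x)\ge(1-\omega)/\delta$ on $[0,\delta)$, we have $a_1(x)\le qe^{-(1-\omega)x/\delta}$ for all $x\ge0$. Taking expectations gives $K\ge(1-\omega)/\delta$. If $V$ is regular, then $\Phi(\theta)\sim c/\theta$ as $\theta\to\infty$, and \eqref{E:pi} gives $K\sim cq/p\sim2/\delta\sim\sqrt{2c/p}$.

We also record that, for fixed $0<\beta<\beta'$ and $\xi>0$,
\begin{equation}\label{E:Lap}
\Phi(\beta K)-\Phi(\beta'K)>e^{-\xi K}\qquad\text{for all large }K .
\end{equation}
Indeed, fix $0<x_1<\min\{D,\xi/\beta\}$. The left side is at least
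$\Pr(x_1/2\le X\le x_1)\,e^{-\beta Kx_1}\,(1-e^{-(\beta'-\beta)Kx_1/2})$.

\emph{Step 2: proof of (ii).} Let $k\ge(1+\eta)K$ and $z=F^{-1}(q^{1/k})$. For small $p$ we have $q^{1/k}\ge q^{2q}$, which tends to $1$. So $z\to L$, uniformly in $k$. Put $\beta=1+\eta/2$, and fix $x_0\in(0,L/2)$ such that $(1+\eta)h\ge\beta$ on $[L-2x_0,L]$. Once $z\ge L-x_0$,
\[
F(z-x)^k\le q\exp(-\beta K\min\{x,x_0\})\qquad\text{for all }x\ge0 .
\]
By \eqref{E:Lap},
\[
\E[F(z-X)^k]\le q\left(\Phi(\beta K)+e^{-\beta Kx_0}\right)<q\Phi(K)=p .
\]
The $k$-stage level therefore exceeds $z$, so $a_k(0)>q$. Lemma \ref{L1}(iii) excludes dominance.

\emph{Step 3: reduction of (i) to lenient stages.} Let $2\le k\le(1-\eta)K$, and let $y$ be the $k$-stage level. Since $\Gamma_k(u)=F^{-1}(u^{1/k})-F^{-1}(u)$,
\[
\Gamma_k'(u)\ge\frac{u^{-1/2}}{kM}-\frac1m\ge0\qquad\text{for }u\le u_k:=\Big(\frac m{kM}\Big)^2 .
\]
By Lemma \ref{L2}(ii), we are done unless both $q>u_k$ and $a_k(0)>u_k$. So assume both. The first inequality gives $k>m/(M\sqrt q)\to\infty$, and the second then gives $F(y)>u_k^{1/k}\to1$. Fix a new $x_0\in(0,L/2)$ such that $(1-\eta)h\le1-2\eta/3$ on $[L-2x_0,\infty)$. For small $p$, uniformly in the remaining values of $k$, we have $y\ge L-x_0$ and $\delta<x_0$.

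\emph{Step 4: an intermediate acceptance function.} The numbers $(1-2\eta/3)K$ and $(1-\eta/3)K$ have a fixed ratio different from $1$. Hence one of them, call it $\theta$, satisfies $|\theta\delta-1|\ge\gamma$, where $\gamma>0$ depends only on $\eta$. Let
\[
a^*(x)=Ae^{-\theta x}\,\one\{x\le x_0\},
\]
with $A$ chosen so that the mass is $p$. On $[0,x_0]$ we have $a_k>0$ and $kh(y-x)\le\theta$, so $a^*/a_k$ is non-increasing there. By Lemma \ref{L1}(ii), $a^*\succeq a_k$.

It remains to show that $a_1\succeq a^*$. By \eqref{E:Lap},
\[
p/A\ge\Phi(\theta)-e^{-\theta x_0}>\Phi(K)=p/q,
\]
so $A<q$. On $[0,\delta)$ define $r(x)=\log(a_1(x)/q)+\theta x$. Then $r(0)=0$ and $r'(x)=\theta-h(\delta-x)$, and $a_1(x)\ge a^*(x)$ if and only if $r(x)\ge\log(A/q)$. Put $T=\theta\delta$, and take $p$ small enough that $\omega<\min\{\gamma,1\}$.

If $T\le1-\gamma$, then $r$ is decreasing. If $T\ge1+\gamma$, put $\hat x=\delta-(1-\omega)/\theta$. Then $r$ is decreasing on $[\hat x,\delta)$, while on $[0,\hat x]$,
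\[
r(x)\ge\theta x+(1+\omega)\log(1-x/\delta).
\]
The right side is concave and vanishes at $0$. Its value at $\hat x$ is
\[
T-1+\omega-(1+\omega)\log\frac{T}{1-\omega}.
\]
This expression is increasing in $T\ge1+\gamma$, and at $T=1+\gamma$ it tends to $\gamma-\log(1+\gamma)>0$ as $\omega\to0$. Thus $r\ge0$ on $[0,\hat x]$ for small $p$.

In both cases, $\{x\in[0,\delta):r(x)\ge\log(A/q)\}$ is an interval containing $0$. Since $a_1=0$ from $\delta$ onward, Lemma \ref{L1}(i) gives $a_1\succeq a^*\succeq a_k$.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

\begin{proof}
(i) Necessity is Lemma \ref{L1}(iii). For sufficiency, let $a(x)=\prod_iF(y_i-x)$, where $\delta\le y_i\le L$ and $a(0)\le q$. On $[0,\delta)$ put $r=\log a_1-\log a$, so that $r(0)\ge0$. We show that $r''<0$ wherever $r'=0$. Then $r$ has no interior local minimum, so $\{r\ge0\}$ is an interval containing $0$, and Lemma \ref{L1}(i) applies.

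Let $\ell=f'/f$, so that $h'=h\ell-h^2$. Denote the values of $h,\ell$ at $y_i-x$ by $h_i,\ell_i$, and their values at $\delta-x$ by $h_0,\ell_0$. Put $H=\sum_{i=1}^kh_i$. Then $r'=H-h_0$. Where $r'=0$, we have $H=h_0\ge m/q$ and
\[
r''=\sum_{i=1}^k(h_i^2-h_i\ell_i)-H^2+H\ell_0=-\sum_{i=1}^kh_i\,\big[H-h_i+\ell_i-\ell_0\big].
\]
If $h_i\le H/2$, the bracket is at least $m/(2q)-2\max|\ell|$, which is positive for small $q$. If $h_i>H/2$, then \eqref{E:h} gives $0<\delta-x\le y_i-x<2Mq/m^2$. By the continuity of $\ell$ at $0$, for small $q$ we get $|\ell_i-\ell_0|<m\le H-h_i$, and the bracket is again positive. Both conditions on $q$ depend only on $N$. For uniform noise $\ell=0$, and neither is needed.

(ii) Let $q<q_0$. For real $k\ge2$, put $z_k=F^{-1}(q^{1/k})$ and $P(k)=\E[F(z_k-X)^k]$. If $a_k(0)\le q$, the $k$-stage level is below $L$. So, by (i) and Lemma \ref{L1}(iii), dominance holds if and only if $a_k(0)\le q$, that is, if and only if $P(k)\ge p$. For small $p$, Theorem \ref{T1} gives dominance for all $k\le1/(2q)$. It therefore suffices to show that $P$ is decreasing on $k\ge1/(2q)$. The relation $K^*\sim K$ then follows from Theorem \ref{T1}.

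In this range, $z_k\to L$ uniformly as $p\to0$. Put $\Lambda=-\log F$ and $J=h/\Lambda$ on $(0,L)$. From $k\Lambda(z_k)=\log(1/q)$ we get $dz_k/dk=1/(kJ(z_k))$. Hence, for $s=z_k-x>0$,
\begin{equation}\label{E:der}
\frac{\partial}{\partial k}F(z_k-x)^k=F(s)^k\Lambda(s)\left(\frac{J(s)}{J(z_k)}-1\right),
\end{equation}
and the derivative is zero for $s\le0$.

The function $J$ is continuous and tends to infinity at $L$. It is increasing near $L$, because $(\log J)'=\ell-h+J$. Fix $0<\xi<\min\{D,L/4\}$. For small $p$, we thus have $z_k\ge3L/4$ and
\[
J(z_k)\ge1,\qquad J\le J(z_k)\ \text{on }[L/4,z_k],\qquad J\le\tfrac12J(z_k)\ \text{on }[L/2,L-\xi/2].
\]
So \eqref{E:der} is non-positive for $s\ge L/4$, and it is at most $-\frac12F(L/2)^k\Lambda(L-\xi/2)$ for $x\in[\xi/2,\xi]$. For $s<L/4$ it is at most $F(s)^kh(s)\le MF(L/4)^{k-1}$. Therefore
\[
P'(k)\le-\tfrac12\Pr(\xi/2\le X\le\xi)\,\Lambda(L-\xi/2)\,F(L/2)^k+MF(L/4)^{k-1}.
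\]
Since $F(L/4)<F(L/2)$, this is negative for all $k\ge1/(2q)$ once $p$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}

\begin{proof}
Take $p$ small enough that $\delta<\min\{D,L\}$. The $k$-stage level $y$ exceeds $\delta$, since otherwise the mass of $a_k$ would be less than $p$. So $k$ stages accept values below all those accepted by one stage, which proves the last claim. For $2\le k\le1/q$, Theorem \ref{T1} gives dominance, and the two distributions differ, so the expected values are strictly ordered.

Now let $k>1/q$. All estimates below are uniform in $k$. Since $a_k(0)\ge p$, \eqref{E:pi} gives $F(y)\ge p^q\to1$. Put $\zeta=\max\{y-L,0\}$. Elements with $X<\zeta$ are accepted with certainty, so $\zeta=O(p)$. By \eqref{E:h}, for every $r\ge0$,
\[
\frac{a_k(\zeta+r/k)}{a_k(0)}\to e^{-r}\qquad\text{and}\qquad\frac{a_k(\zeta+r/k)}{a_k(0)}\le e^{-mr}.
\]
The density of $X$ is bounded in a neighborhood of $0$, and the contribution from outside this neighborhood is exponentially small in $k$. Dominated convergence thus yields
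\[
\E[(X-\zeta)^ja_k(X);X>\zeta]\sim c\,a_k(0)\,k^{-j-1}\qquad\text{for }j=0,1 .
\]
Also $\E[a_k(X);X\le\zeta]=O(\zeta a_k(0))$. Hence $\E[X_{a_k}]=(1+o(1))/k+O(p)$. On the other hand, the density of $X_{a_1}/\delta$ tends uniformly to $2(1-s)$ on $(0,1)$, so $\E[X_{a_1}]\sim q/3$. Since $p=o(q)$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We compare a strategy with one that keeps its strictest stage and replaces all other stages by an exponential factor.

\begin{lemma}\label{L3}
Let $V$ be regular. Consider a sequence of capacities $p\to0$ and levels $y>\delta$ such that $\eps=1-p/\pi(y)$ converges to some $\eps_0\in[0,1]$. Fix $\beta>0$ with $\beta\ne1$, put $\theta=\beta\kappa(\eps)/\delta$, and let
\[
a^*(x)=A\,F(y-x)\,e^{-\theta x}\,\one\{x\le R\delta\},
\]
where $A$ makes the mass equal to $p$. If the constant $R$ is large enough, then eventually $a_1\succeq a^*$ when $\beta<1$, and $a^*(0)>q$ when $\beta>1$.
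\end{lemma}

\begin{proof}
By \eqref{E:pi}, $\delta/y\to\sigma:=\sqrt{1-\eps_0}$. We take $R>1$. If $\sigma>0$ we also take $R>1/\sigma$, so that the indicator is eventually redundant. We claim that
\[
\frac{a^*(\delta s)-a_1(\delta s)}{q\eps}\to\rho(s)\qquad\text{uniformly in }s\in[0,1],
\]
where $\rho$ is continuous and convex, $\rho(1)>0$, and $\rho(0)$ has the sign of $\beta-1$. Note that $a_1(\delta s)/q\to1-s$ uniformly on $[0,1]$.

\emph{Case $\eps_0>0$.} Put $\kappa_0=\kappa(\eps_0)$. Uniformly on $[0,R]$ we have $F(y-\delta s)/F(y)\to(1-\sigma s)_+$. For $\sigma>0$ this follows from $F(s)\sim s$, and for $\sigma=0$ from the upper bound on $h$ in \eqref{E:h}. Since $p\sim c\delta q/2$,
\[
\frac{a^*(\delta s)}q\to\frac{(1-\sigma s)_+\,e^{-\beta\kappa_0s}}{2I},\qquad\text{where}\quad I=\int_0^R(1-\sigma s)_+\,e^{-\beta\kappa_0s}\,ds .
\]
For $\beta=1$ and $R=\infty$, the integral equals $\varphi(\kappa_0/\sigma)/(2\sigma)=1/2$ if $\sigma>0$, and $1/\kappa_0=1/2$ if $\sigma=0$. So, for large $R$, the number $1/(2I)-1$ has the sign of $\beta-1$. The displayed limit is convex, being a product of non-negative, non-increasing convex functions, and it is positive at $s=1$ because $\sigma<1$. This proves the claim.

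\emph{Case $\eps_0=0$.} Here $\pi(y)-\pi(\delta)\sim\eps p$, so \eqref{E:pi} gives $y-\delta\sim\eps\delta/2$. Thus, uniformly on $[0,1]$,
\[
F(y-\delta s)-F(\delta-\delta s)=q\eps\left(\tfrac12+o(1)\right).
\]
Also $\theta\delta\sim3\beta\eps/2$, and the mean of $X$ under the weight $F(y-x)$ is asymptotic to $\delta/3$. The mass condition therefore reads $1-\eps=A(1-\beta\eps/2+o(\eps))$, so $A=1+(\beta/2-1)\eps+o(\eps)$. Hence the convergence holds with
\[
\rho(s)=\frac12+(1-s)\left(\frac\beta2-1-\frac{3\beta s}2\right).
\]
This function is convex, with $\rho(0)=(\beta-1)/2$ and $\rho(1)=1/2$, as claimed.

If $\beta>1$, the claim gives $a^*(0)>q$ eventually. Suppose $\beta<1$. Then $\rho$ is first negative and then positive. Moreover $\int_0^1\rho\le0$, because the masses are equal and $a^*\ge0=a_1$ beyond $\delta$. Choose $s_1<1$ with $\rho>0$ on $[s_1,1]$. The average $s^{-1}\int_0^s\rho$ is negative on $(0,s_1]$ and tends to $\rho(0)<0$ as $s\to0$, so it is bounded away from zero there. Since $f_X\to c$ at $0$, eventually
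\[
\E[(a^*-a_1)(X);X\le\delta s]\le0\qquad\text{for all }s\in[0,s_1].
\]
Eventually we also have $a^*\ge a_1$ on $[s_1\delta,\infty)$. As the masses are equal, the same inequality then holds for $s>s_1$. Thus $a_1\succeq a^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that one of the parts fails along a sequence $p\to0$. Passing to a subsequence, we may assume $\eps\to\eps_0$.

(i) Since $k\ge2$, the hypothesis forces $\eps>0$. Order the levels as $y=y_1\le y_2\le\dots\le y_k$, and write
\[
a(x)=F(y-x)B(x),\qquad B(x)=\prod_{i\ge2}F(y_i-x),\qquad H(x)=\sum_{i\ge2}h(y_i-x).
\]
Take $\theta$, $R$ and $a^*$ from Lemma \ref{L3} with $\beta=1-\eta/2$. It suffices to show that eventually $y_2>R\delta$ and $H\le\theta$ on $[0,R\delta]$. Indeed, $e^{-\theta x}/B(x)$ is then non-increasing on $[0,R\delta]$, so Lemmas \ref{L3} and \ref{L1}(ii) give $a_1\succeq a^*\succeq a$, a contradiction.

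Suppose $\eps_0=0$. From $p\le\pi(y)B(0)$ we get $F(y_2)\ge1-\eps\to1$. By \eqref{E:h}, eventually $H\le(1+o(1))(k-1)\le\theta$ on $[0,R\delta]$.

Suppose $\eps_0>0$. Fix $\gamma>0$ with $(1+\gamma)(1-\eta)<\beta$, and fix $x_0\in(0,L/2)$ with $h\le1+\gamma$ on $[L-2x_0,\infty)$. On $[0,R\delta]$, the stages with $y_i\ge L-x_0$ contribute at most $(1+\gamma)(k-1)$ to $H$. If there are $n$ other stages, then $F(L-x_0)^n\ge a(0)\ge p$, so $n=O(\log(1/p))$. Furthermore,
\[
p\le\pi(y_1)F(y_2)\le\pi(y_2)F(y_2)=O(y_2^3).
\]
So $y_2$ is at least a constant multiple of $p^{1/3}$, whereas $R\delta=O(p^{1/2})$. By \eqref{E:h}, each term of $H$ is $O(p^{-1/3})$. Hence, on $[0,R\delta]$,
\[
H\le(1+\gamma)(k-1)+O\big(p^{-1/3}\log(1/p)\big)\le\frac{(1+\gamma)(1-\eta)\kappa(\eps_0)+o(1)}{\delta},
\]
which is eventually below $\theta$.

(ii) Now $\eps_0\le1-\eta$. Define $y$ by $\pi(y)=p/(1-\eps)$, so that $y>\delta$ and $y=O(\delta)$. By continuity, there is a level $y'$ for which $a(x)=F(y-x)F(y'-x)^{k-1}$ has mass $p$. Then $F(y')^{k-1}\ge1-\eps\ge\eta$. Either $\eps\to0$, or $k-1\ge\kappa(\eps)/q\to\infty$. In both cases $F(y')\to1$. So eventually $y'>y$, and the strategy has slack $\eps$.

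If $y'\ge L$, then $a(0)=F(y)>q$. Otherwise, take $\theta$ and $a^*$ from Lemma \ref{L3} with $\beta=1+\eta/2$, where $R$ is large enough that $R\delta>y$. By \eqref{E:h}, eventually $(k-1)h(y'-x)\ge\theta$ on $[0,y]$. Hence $a(x)/a(0)\le a^*(x)/a^*(0)$ for all $x$, and equality of the masses gives $a(0)\ge a^*(0)>q$. By Lemma \ref{L1}(iii), the strategy is eventually not dominated, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}
Clearly (c) implies (b).

\emph{(a) implies (c).} We may assume $u_0<1$. Put $p_0=\E[G(Q(u_0)+X)]>0$. For the impact variable $\alpha V$, if $q\ge u_0$, then $p\ge\E[G(Q(u_0)+\alpha X)]\ge p_0$. So $p<p_0$ implies $q<u_0$, and Lemma \ref{L2}(ii) gives dominance.

\emph{(c) implies (a).} Take $V\sim U[0,1]$ and $\alpha\in(0,1]$. For the impact variable $\alpha V$, consider $a_1(x)=G(s+x)$, where $0<G(s+\alpha)$ and $G(s)<1$. Its capacity is at most $G(s)$. If dominance holds at this capacity, Lemmas \ref{L1}(iii) and \ref{L2}(i) give
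\begin{equation}\label{E:step}
\Gamma_k(G(s))\ge d\ge\Gamma_k(G(s+\alpha)).
\end{equation}
Under (c), this holds for all such $s$ and $\alpha$ with $G(s)<p_0$, which proves (a).

\emph{Consequences of (b) for unbounded $N$.} Now \eqref{E:step} holds for $\alpha=1$ and all large $s$. If $\Gamma_k$ is non-increasing near $0$, this forces it to be constant near $0$. So (a) holds whenever $\Gamma_k$ is monotone near $0$. In general, \eqref{E:step} and continuity show that $\Gamma_k(G(s))\le C$ for some $C>0$ and all large $s$. Thus
\[
G(s)^{1/k}=G\big(s-\Gamma_k(G(s))\big)\le G(s-C).
\]
So $-\log G$ grows by a factor of at least $k$ over every sufficiently distant interval of length $C$. This gives the stated bound for every $\gamma<(\log k)/C$.

\emph{(b) implies (a) for bounded $N$.} Suppose that (a) fails. We construct one impact variable for which dominance fails along a sequence of capacities tending to zero.

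There are $0<u_n<u_n'$ with $u_n'\to0$, and numbers $d_n$, such that $\Gamma_k(u_n')<d_n<\Gamma_k(u_n)$. Put $s_n=Q(u_n')$, $x_n=Q(u_n)-s_n>0$ and
\[
\psi_n(x)=G(s_n-d_n+x)^k-G(s_n+x).
\]
By Lemma \ref{L2}(i), $\psi_n(0)>0>\psi_n(x_n)$. The function $\psi_n$ vanishes from $D_n:=\oN-s_n+d_n>x_n$ onward. Since $N$ is bounded, $\Gamma_k(u)\to0$ as $u\to0$, so $D_n\to0$. Passing to a subsequence, assume $D_{n+1}<x_n$ for all $n$.

Choose a probability density $w_n$ that is positive exactly on $(D_{n+1},D_n]$ and is so concentrated near $x_n$ that $\gamma_n:=-\int\psi_nw_n>0$. Choose positive weights $\lambda_n$ that sum to one and decrease fast enough that $\sum_{j>n}\lambda_j\le\lambda_n\gamma_n$ for all $n$. Let $X$ have the density $\sum_n\lambda_nw_n$, and let $V=-X$. This is an impact variable. Since $\psi_n\le1$, and $\psi_nw_j=0$ for $j<n$,
\[
\E[\psi_n(X)]\le-\lambda_n\gamma_n+\sum_{j>n}\lambda_j\le0 .
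\]
Consider the capacity $p_n=\E[G(s_n+X)]\in(0,u_n']$. By the last inequality, the $k$-stage threshold at this capacity is at most $s_n-d_n$. Hence $a_k(0)-a_1(0)\ge\psi_n(0)>0$. By Lemma \ref{L1}(iii), dominance fails at every $p_n$, so (b) fails.
\end{proof}

\subsection{Proof of Proposition \ref{P3}}

\begin{proof}
Choose $p_1<\dots<p_n$ in $(1/4,1/3)$. Let $g$ be a smooth positive function on $[0,1]$ with $g(1-u)=g(u)$ and $g=1$ on $[0.4,0.6]$, such that $g(p_j)=2$ for odd $j$ and $g(p_j)=1/2$ for even $j$. The conditions $Q(1/2)=0$ and $Q'=-1/g$ define a standard noise. Since $\sqrt{p_j}\in(0.5,0.6)$,
\[
\Gamma_2'(p_j)=\frac1{2\sqrt{p_j}}-\frac1{g(p_j)},
\]
which is positive for odd $j$ and negative for even $j$.

Let $V$ be uniform on an interval of length $D$. At capacity $p_j$, the function $a_1$ has mean $p_j$ and varies by at most $D\max g$ on $[0,D]$. So, for small $D$, it is strictly decreasing and takes its values in a neighborhood of $p_j$ on which $\Gamma_2$ is strictly monotone. By Lemma \ref{L2}(i) and the equality of the masses, $a_2-a_1$ changes sign exactly once. The change is from negative to positive for odd $j$, and from positive to negative for even $j$. Lemma \ref{L1}(i) gives the stated dominance, and it is strict because the two distributions differ.
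\end{proof}

\end{document}
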